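\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[On the maxima of stable solutions]{On the maxima of stable solutions in strip-like domains: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Regibus and Grossi proved that the stable solution of $-\Delta u=\la f(u)$ with zero boundary
values can have arbitrarily many maximum points in star-shaped domains close to a strip. We give a
short proof. The domains are explicit and do not depend on $f$ or $\la$, and the maximum principle
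places the solution between two multiples of their defining function. We also shorten their
construction for the torsion problem in domains of positive mean curvature. An appendix shows that a
single domain can serve for the whole branch of stable solutions.
\end{abstract}
\maketitle

\section{Introduction and main results}

This note concerns the local maxima of solutions to
\begin{equation}\label{PB}
\begin{cases}
-\Delta u=\la f(u)&\text{in }\Om\\
u>0&\text{in }\Om\\
u=0&\text{on }\partial\Om,
\end{cases}
\end{equation}
with $\Om$ a smooth bounded domain, $\la>0$ and
\begin{equation}\label{hyp}
f:\R\to\R\ \text{ smooth, increasing and convex},\qquad f(0)>0.
\end{equation}
A solution is \emph{stable} when $-\Delta-\la f'(u)$ has a positive first Dirichlet eigenvalue in
$\Om$. Let $\la^*(\Om)$ be the supremum of the $\la$ for which \eqref{PB} has a classical solution.
We take two classical facts for granted, see \cite{Ba,CR,Du}: problem \eqref{PB} is solvable whenever
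it has a nonnegative supersolution in $C^2(\overline\Om)$, and it has a stable solution for each
$\la\in(0,\la^*(\Om))$.

In convex domains one expects a single critical point. This was established by Makar-Limanov
\cite{ML} for the planar torsion problem, by Gidas, Ni and Nirenberg \cite{GNN} under symmetry
assumptions, and in \cite{CC,DGM} for semi-stable solutions in the plane.

Without convexity the picture changes. Gladiali and Grossi \cite{GG} found star-shaped planar
domains, converging locally to a strip, whose torsion function has as many maxima as one wishes.
De Regibus and Grossi \cite[Theorem 1.1]{DG} extended this to problem \eqref{PB} in every dimension;
see \cite{EGG} for a related result on manifolds. Our purpose is a short proof of the theorem of
\cite{DG}. For $N\ge1$ we write $\mathcal S=\{(x,y)\in\R^N\times\R:|y|<1\}$.

\begin{thm}\label{T1}
There are smooth bounded domains $\Om_\e\subseteq\R^{N+1}$, $0<\e<1$, with the following properties
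for every $f$ as in \eqref{hyp}, every $\la\in(0,\la^*(-1,1))$ and every $k\in\N$:
\begin{enumerate}[(i)]
\item $\Om_\e$ is star-shaped about the origin and symmetric in each of the variables
$x_1,\dots,x_N,y$;
\item $|K\cap(\mathcal S\triangle\Om_\e)|\to0$ as $\e\to0$, for each compact $K\subseteq\R^{N+1}$;
\item $\la^*(\Om_\e)\ge\la^*(-1,1)$;
\item for small $\e$, the stable solution $u_\e$ of \eqref{PB} in $\Om_\e$ has at least $k$ local
maximum points.
\end{enumerate}
\end{thm}

In \cite{DG} the one-dimensional solution $u_0$ is perturbed by a solution $\phi$ of the linearized
equation, and $\Om_\e$ is a component of $\{u_0+\e\phi>0\}$. The resulting oscillations have size
$\e$. To detect them one needs the expansion $u_\e=u_0+\e\phi+O(\e^2)$, which is reached through three
successive barrier estimates.

Our idea is to make the oscillations so large that a crude estimate detects them. A star-shaped domain
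$\{y^2<H(x)\}$ may have very thin necks, provided that it widens slowly after each of them. But if $H$
varies slowly then $-\Delta(H-y^2)$ is close to $2$. By the maximum principle $u_\e$ is then
comparable to $H-y^2$, and so it has a maximum between any two consecutive necks. Neither the
linearized equation nor an expansion is needed.

Producing maxima with thin necks is the classical dumbbell argument; see \cite{ELR} for a recent
refinement. The profile $H-y^2$ is familiar from the asymptotics of the torsion function in thin
domains \cite{BF,Be}, and slowly varying channels were used in \cite{Zh} to obtain stable solutions
with nonconvex superlevel sets. The point here is that necks are compatible with (i)--(iii), and that
this profile is a global barrier from both sides.

We now turn to the second result of \cite{DG}, according to which positive mean curvature of the
boundary does not bound the number of critical points.

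\begin{thm}\label{T2}
Let $N\ge2$, $k\in\N$ and $\mathcal C=\{(x,y)\in\R\times\R^N:|y|<1\}$. For small $\e>0$ there are
smooth bounded domains $\Om_\e\subseteq\R^{N+1}$ such that
\begin{enumerate}[(i)]
\item $\Om_\e$ is star-shaped about the origin;
\item $|K\cap(\mathcal C\triangle\Om_\e)|\to0$ as $\e\to0$, for each compact $K\subseteq\R^{N+1}$;
\item $\partial\Om_\e$ has positive mean curvature;
\item the solution of $-\Delta u=1$ in $\Om_\e$, $u=0$ on $\partial\Om_\e$, has at least $k$
nondegenerate local maximum points.
\end{enumerate}
\end{thm}

Here we keep the scheme of \cite{GG,DG,EGG}, in which a small harmonic function is added to an
explicit solution. We start from a long ellipsoid instead of the cylinder, and we read the mean
curvature directly from the Hessian.

Finally we comment on the role of $\la$. In \cite{DG} the parameter is fixed first, the domains are
built from it, and the maxima are obtained for that value. Theorem~\ref{T1} contains this result. The
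wording of item (iv) in \cite[Theorem 1.1]{DG} can also be read as a claim about all
$\la<\la^*(\Om_\e)$ at once. The argument given there does not cover this stronger claim, but it is
true as well.

\begin{thm}\label{T3}
Given $f$ as in \eqref{hyp} and $k\in\N$, there are smooth bounded domains $\Om_\e$ satisfying
(i)--(iii) of Theorem~\ref{T1} in which the stable solution of \eqref{PB} has at least $k$ local
maximum points for every $\la\in(0,\la^*(\Om_\e))$.
\end{thm}

Section~\ref{S2} contains the entire proof of Theorem~\ref{T1}, and Section~\ref{S3} that of
Theorem~\ref{T2}. Theorem~\ref{T3} is proved in the Appendix, which is not used elsewhere.

\section{Proof of Theorem~\ref{T1}}\label{S2}

Points of $\R^N\times\R$ are written $z=(x,y)$.

\subsection{Construction of the domain $\Om_\e$}
As in \cite[Section 3]{DG}, we test star-shapedness on the quantity $z\cdot\nabla F-2F$.

\begin{lemma}\label{star}
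Let $E$ be an open ellipsoid centered at the origin, and let $F\in C^\infty(\overline E)$ satisfy
$z\cdot\nabla F<2F$ in $E$ and $F<0$ on $\partial E$. Then
\[
\{z\in E:F(z)>0\}=\{r\omega:|\omega|=1,\ 0\le r<\rho(\omega)\}
\]
for a smooth function $\rho>0$. In particular this set is a smooth bounded star-shaped domain.
\end{lemma}
\begin{proof}
The hypothesis at $z=0$ gives $F(0)>0$. So $r\mapsto r^{-2}F(r\omega)$ tends to $+\infty$ as $r\to0$.
It has negative derivative, and it is negative when $r\omega\in\partial E$. Hence it has exactly one
zero $\rho(\omega)$, which is smooth in $\omega$ by the implicit function theorem.
\end{proof}

For $0<\e<1$ put $\theta(t)=\e\log(1+t^2)$ and $G(t)=1-(1-\e)\sin^2\theta(t)$, so that
$\e\le G\le1$. We define
\begin{equation}\label{def}
\boxed{F_\e(x,y)=G(x_1)-e^{-1/\e^2}|x|^2-y^2,\qquad \Om_\e=\{F_\e>0\}.}
\end{equation}
Clearly $\Om_\e\subseteq\mathcal S$. Since $|t\theta'|\le2\e$, we have
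\begin{equation}\label{euler}
z\cdot\nabla F_\e-2F_\e=x_1G'(x_1)-2G(x_1)\le2\e(1-\e)-2\e<0.
\end{equation}
Since $|\theta'|\le\e$ and $|\theta''|\le2\e$, we have $|G''|\le2\e^2+2\e$. Therefore, for small $\e$,
\begin{equation}\label{lap}
1\le-\Delta F_\e\le3\quad\text{in }\R^{N+1}.
\end{equation}

\subsection{A property of stable solutions}
We recall the well-known fact that a stable solution lies below all supersolutions. In particular it
is unique.

\begin{lemma}\label{comp}
Let $u$ be a stable solution of \eqref{PB} and let $\Sigma\subseteq\Om$ be open. If
$W\in C^2(\overline\Sigma)$ satisfies $-\Delta W\ge\la f(W)$ in $\Sigma$ and $W\ge u$ on
$\partial\Sigma$, then $u\le W$ in $\Sigma$.
\end{lemma}
\begin{proof}
Let $\xi=(u-W)^+\in H^1_0(\Sigma)$. By convexity
$\int|\nabla\xi|^2\le\la\int(f(u)-f(W))\xi\le\la\int f'(u)\xi^2$, and stability forces $\xi=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{T1}}
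\begin{proof}
The function $F_\e$ is even in each variable, so (i) follows from \eqref{euler} and Lemma~\ref{star}
with $E=\{e^{-1/\e^2}|x|^2+y^2<2\}$. As $F_\e\to1-y^2$ pointwise, dominated convergence gives (ii).

Let $0<\la<\la^*(-1,1)$ and let $u_0$ solve \eqref{PB} in $(-1,1)$. Because
$\Om_\e\subseteq\mathcal S$, the function $u_0(y)$ is a nonnegative supersolution in $\Om_\e$. Hence
$\la^*(\Om_\e)\ge\la$, and (iii) follows since $\la$ is arbitrary.

We prove (iv). Lemma~\ref{comp} gives $0<u_\e\le M:=\max u_0$, so that
$\la f(0)\le-\Delta u_\e\le\la f(M)$. Both $u_\e$ and $F_\e$ vanish on $\partial\Om_\e$. By
\eqref{lap} and the maximum principle,
\begin{equation}\label{key}
\boxed{\tfrac13\la f(0)\,F_\e\le u_\e\le\la f(M)\,F_\e\quad\text{in }\overline\Om_\e.}
\end{equation}
Define $s_m>0$ by $\theta(s_m)=m\pi/2$, and for $j=1,\dots,k$ let
\[
V_j=\Om_\e\cap\{s_{2j-1}<x_1<s_{2j+1}\},\qquad p_j=(s_{2j},0,\dots,0).
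\]
We have $G(s_{2j\pm1})=\e$, $G(s_{2j})=1$ and $s_{2j}^2<e^{k\pi/\e}$. Thus, for small $\e$,
\begin{equation}\label{values}
F_\e\le\e\ \text{ on }\partial V_j,\qquad F_\e(p_j)\ge1-e^{k\pi/\e-1/\e^2}\ge\tfrac12,
\end{equation}
and in particular $p_j\in V_j$. If moreover $6\e f(M)<f(0)$, then \eqref{key} yields
\[
\max_{\partial V_j}u_\e\le\e\la f(M)<\tfrac16\la f(0)\le u_\e(p_j).
\]
So $u_\e$ has a local maximum in each of the disjoint open sets $V_1,\dots,V_k$.
\end{proof}

\begin{remark}
The $k$ maxima lie in different components of $\{u_\e>\e\la f(M)\}$. The same $\e$ works for all
parameters in $(0,\la]$, since $u_0$ is a supersolution for each of them. Unlike those in \cite{DG},
our maximum points go to infinity as $\e\to0$.
\end{remark}

\section{The torsion problem: proof of Theorem~\ref{T2}}\label{S3}

Now $z=(x,y)\in\R\times\R^N$ with $N\ge2$. Let $E=\{\e^4x^2+|y|^2<2\}$ and
\[
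\boxed{F(x,y)=1-|y|^2-\e^4x^2+\e^3\cos x\cosh y_1,\qquad\Om_\e=\{z\in E:F(z)>0\}.}
\]

\begin{proof}[Proof of Theorem~\ref{T2}]
In $\overline E$ we have $|y|\le\sqrt2$ and $|x|\le\sqrt2\,\e^{-2}$. Hence $F=-1+O(\e^3)$ on
$\partial E$ and $z\cdot\nabla F-2F=-2+O(\e)$ in $E$, uniformly. So Lemma~\ref{star} gives smoothness
and (i), and $\nabla F\ne0$ on $\partial\Om_\e$. Claim (ii) holds because $F\to1-|y|^2$ pointwise.

In $E$ we have $D^2F=-2P+O(\e^3)$, where $P$ is the orthogonal projection onto the $y$ variables. The
outer unit normal is $\nu=-\nabla F/|\nabla F|$, so the mean curvature equals
\[
\frac{\operatorname{div}\nu}{N}=\frac{-\Delta F+D^2F(\nu,\nu)}{N|\nabla F|}
\ge\frac{2N-2+O(\e^3)}{N|\nabla F|}>0.
\]
This is (iii).

Since $\cos x\cosh y_1$ is harmonic, the solution in (iv) is $F/(2N+2\e^4)$. On the axis $y=0$ we
have $\nabla_yF=0$ and $F_x=-\e^3(\sin x+2\e x)$. For $j=1,\dots,k$ and small $\e$, the last
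expression vanishes at some $t_j\in(2\pi j-1,2\pi j+1)$, and $(t_j,0)\in\Om_\e$. There
\[
D^2F=\operatorname{diag}\big(-\e^3(\cos t_j+2\e),\,-2+\e^3\cos t_j,\,-2,\dots,-2\big),
\]
which is negative definite because $\cos t_j>0$.
\end{proof}

\appendix
\section{The whole stable branch}

Here we prove Theorem~\ref{T3}, with the notation of Section~\ref{S2}. The new difficulty is that the
solutions need not stay bounded as $\la\to\la^*(\Om_\e)$. For $f(u)=1+u$, for instance, they blow up
along the first eigenfunction. So we first treat the eigenfunction, a case left open in \cite{DG}.

Call $D\subseteq\mathcal S$ \emph{admissible} if it is invariant under $(x,y)\mapsto(Qx,\pm y)$ for
all $Q\in O(N)$, and $D=\{r\omega:|\omega|=1,\ 0\le r<\rho_D(\omega)\}$ with $\rho_D$ smooth and
positive. We write $L_D=1+\max\rho_D$. Let $\la_1(D)$ be the first Dirichlet eigenvalue of $D$ and
$\phi_D$ the positive eigenfunction with maximum $1$. Functions are extended by zero outside their
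domains.

Fix $\chi\in C^\infty(\R)$ with $0\le\chi(s)\le s^+$, and $\chi(s)=s$ for $s\ge1$. For admissible $D$
and $T$, let $D\vee T$ be the domain with radial function $\rho_D+\chi(\rho_T-\rho_D)$. It is
admissible, it satisfies $D\subseteq D\vee T\subseteq D\cup T$, and it coincides with $T$ in
$\{|z|\ge L_D\}$.

We say that a continuous function $u$ has \emph{$k$ peaks} if
$\max_{\overline V_j}u>\max_{\partial V_j}u$ for some disjoint bounded open sets $V_1,\dots,V_k$.
This gives $k$ local maxima, and it survives small uniform perturbations on these sets.

\begin{lemma}\label{limit}
Let $D\subseteq D_n$ be admissible, with $D_n\setminus D\subseteq\{|y|\le(1+|x|)/n\}$. Let
$v_n\in C^2(\overline D_n)$ vanish on $\partial D_n$ and satisfy $0\le v_n\le1$ and
$\|\Delta v_n+\mu_nv_n\|_{L^\infty(D_n)}\to0$, where $(\mu_n)$ is a bounded sequence of numbers. Then,
along a subsequence, $v_n\to c\,\phi_D$ locally uniformly in $\R^{N+1}$ for some $c\ge0$, and
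$\mu_n\to\la_1(D)$ if $c>0$.
\end{lemma}
\begin{proof}
As $v_n\ge0$, its extension by zero satisfies $-\Delta v_n\le C$ in $\R^{N+1}$ in the sense of
distributions. Hence
\[
v_n(z)\le\frac1{|B_r|}\int_{B_r(z)}v_n+Cr^2\quad\text{for all }z\text{ and all }r>0.
\]
The half-relaxed limit $\bar v(z)=\limsup_{n\to\infty,\,z'\to z}v_n(z')$ is upper semicontinuous, and
by Fatou's lemma it obeys the same inequality. It vanishes outside $\overline D\cup\{y=0\}$, a set
whose density at any $z\notin D$ is at most $1/2$. Letting $r\to0$ at such a point, we get
$\bar v(z)\le\bar v(z)/2$. Thus $\bar v=0$ outside $D$.

By interior estimates, along a subsequence $\mu_n\to\mu$ and $v_n\to v$ locally uniformly in $D$, with
$-\Delta v=\mu v$. Since $0\le v\le\bar v$, the function $v$ vanishes continuously on $\partial D$. So
$v=c\,\phi_D$, and $\mu=\la_1(D)$ if $c>0$. Altogether $v_n(z_n)\to c\,\phi_D(z)$ whenever
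$z_n\to z\in\R^{N+1}$, which is the claim.
\end{proof}

\begin{lemma}\label{eigen}
For each $k\ge1$, every admissible domain is contained in an admissible domain whose first
eigenfunction has $k$ peaks.
\end{lemma}
\begin{proof}
The case $k=1$ is trivial. Assume that $\phi_D$ has $k$ peaks. Replacing $V_j$ by $V_j\cap D$, we may
suppose $V_j\subseteq D$. We enlarge $D$ so as to gain one more peak. By Lemma~\ref{star} the set
\[
T_n=\Big\{y^2+n^{-6}|x|^2<\frac{1+|x|^2}{n^2+|x|^2}\Big\}\subseteq\{|y|\le(1+|x|)/n\}
\]
is admissible. It contains $\{n^2<|x|<2n^2,\ y^2<1-5n^{-2}\}$, and so does $D\vee T_n$ for large $n$.
Hence $\la_1(D\vee T_n)\to\pi^2/4$. On the other hand $\la_1(D)>\pi^2/4$, since
$D\subseteq(-L_D,L_D)^N\times(-1,1)$.

For $t\in[0,1]$ let $D_{n,t}$ have radial function $\rho_D+\chi(t\rho_{T_n}-\rho_D)$. These domains
are admissible, lie between $D$ and $D\cup T_n$, and vary smoothly with $t$. So
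$m_n(t)=\max_{\overline D}\phi_{D_{n,t}}$ is continuous, and $m_n(0)=1$. Since the eigenvalues
$\la_1(D_{n,1})$ stay away from $\la_1(D)$, Lemma~\ref{limit} forces $m_n(1)\to0$. For large $n$ we
can therefore choose $t_n$ with $m_n(t_n)=1/2$.

By Lemma~\ref{limit} again, $\phi_{D_{n,t_n}}\to\phi_D/2$ along a subsequence, so the $k$ peaks in $D$
persist. A further peak is given by $V_{k+1}=D_{n,t_n}\setminus\overline D$. Indeed the eigenfunction
attains the value $1$ in this set and is at most $1/2$ on its boundary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
If $f$ is constant on $[0,\infty)$, all solutions are proportional and Theorem~\ref{T1} suffices.
Otherwise $f(t)\ge\gamma t$ on $[0,\infty)$ for some $\gamma>0$, and testing \eqref{PB} with the first
eigenfunction gives $\la^*(\Om)\le\la_1(\Om)/\gamma$.

Fix $\e$. By Lemma~\ref{eigen} there is an admissible $D\supseteq\{\e^2|x|^2+y^2<1\}$ such that
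$\phi_D$ has $k$ peaks. Any choice of admissible domains $\Om_\e\supseteq D$ satisfies (i) and (ii),
and also (iii), by the argument of Section~\ref{S2}. Moreover
$\la^*(\Om_\e)\le\Lambda:=\la_1(D)/\gamma$. We obtain $\Om_\e$ by attaching to $D$ a flattened radial
version of the domain \eqref{def}.

Let $L=L_D$. Take $\zeta\in C_c^\infty(\{|x|<L+2\})$ with $0\le\zeta\le1$, and $\zeta=1$ for
$|x|\le L+1$. Put $B=f(2\Lambda)+\|\Delta\zeta\|_\infty$. With $G$ and $s_m$ as in Section~\ref{S2},
but for a parameter $\eta$ in place of $\e$, let
\[
H(x)=G(|x|)-e^{-1/\eta^2}|x|^2.
\]
This function is smooth, $H\le1$, and $x\cdot\nabla H<2H$ as in \eqref{euler}. Also
$\Delta H=O(\eta)$ uniformly, because $|G''(t)|\le4\eta$ and $|G'(t)/t|\le2\eta$. We fix $\eta$ so
small that $|\Delta H|\le1$, $s_1>L+2$ and, as in \eqref{values},
\begin{equation}\label{eta}
H\le\eta\ \text{ on }\{|x|=s_{2j\pm1}\},\qquad H\ge\tfrac12\ \text{ on }\{|x|=s_{2j}\},\qquad
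B\eta<\frac{f(0)}{8(N+1)}
\end{equation}
for $j=1,\dots,k$. The domains
\[
\boxed{D_n=D\vee\{y^2<H(x)/n^2\}}
\]
are admissible and lie in a fixed bounded set. We claim that, for some $n$, all stable solutions in
$D_n$ have $k$ peaks; we then take $\Om_\e=D_n$. Suppose instead that each $D_n$ carries a stable
solution $u_n$, with parameter $\la_n\le\Lambda$, which does not have $k$ peaks. After passing to a
subsequence there are two cases.

\smallskip
\emph{Case $\int_{D_n}f(u_n)\le C$.}
Let $v_n=u_n/\la_n$, which is radial in $x$ by uniqueness, and let $w_n=\min\{v_n,1\}$. Then
$\int|\nabla w_n|^2=\int f(u_n)w_n\le C$. It follows that for large $n$ there is $r_n\in(L,L+1)$ with
$v_n\le1$ on $\{|x|=r_n\}$. Otherwise, for every $x$ with $L<|x|<L+1$, the function $w_n(x,\cdot)$ would
rise from $0$ to $1$ within an interval of length $2/n$, giving $\int|\partial_yw_n|^2\,dy\ge n/2$.

In $\Sigma=D_n\cap\{|x|>r_n\}$ consider $W=B(H/n^2-y^2)+\zeta$. We have $W\ge v_n$ on
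$\partial\Sigma$. For large $n$ we also have $0\le W\le2$ in $\Sigma$, and so
$-\Delta W\ge f(2\Lambda)\ge f(\la_nW)$. Lemma~\ref{comp}, applied to $\la_nW$, yields $v_n\le W$.
Hence
\[
v_n\le B\eta/n^2\quad\text{on }\{|x|=s_{2j\pm1}\}.
\]
If $|x|=s_{2j}$ and $n$ is large, $D_n$ contains the ball of radius $1/(2n)$ about $(x,0)$. Since
$-\Delta v_n\ge f(0)$, comparison with the torsion function of this ball gives
\[
v_n(x,0)\ge\frac{f(0)}{8(N+1)n^2}.
\]
By \eqref{eta}, $u_n$ has $k$ peaks, a contradiction.

\smallskip
\emph{Case $\int_{D_n}f(u_n)\to\infty$.}
Now $M_n=\max u_n\to\infty$. We first show that $a=\lim_{t\to\infty}f'(t)$ is finite. Put
$q(t)=tf'(t)-f(t)$. Testing both the equation and the stability inequality with $u_n$, as is
classical, gives $\int u_nq(u_n)\le0$. By convexity $q(t)\ge2f'(t)-f(2)$. If $a=\infty$, then for
large $t$ we have $q(t)\ge f'(t)>0$, and so $tq(t)\ge tf'(t)\ge f(t)$. Thus $f(t)\le tq(t)+C$ on
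$[0,\infty)$ and $\int_{D_n}f(u_n)\le C|D_n|$, contrary to the assumption.

So $f(t)=at+o(t)$ as $t\to\infty$, and Lemma~\ref{limit} applies to $u_n/M_n$ with $\mu_n=a\la_n$.
Along a subsequence $u_n/M_n\to c\,\phi_D$. The convergence is uniform because the $D_n$ lie in a fixed
bounded set, and hence $c=1$. Therefore $u_n$ has $k$ peaks for large $n$, again a contradiction.
\end{proof}

\begin{thebibliography}{DGM21}

\bibitem[Ban80]{Ba} C.~Bandle, \emph{Isoperimetric inequalities and applications}, Pitman, London,
1980.

\bibitem[Bec18]{Be} T.~Beck, \emph{The torsion function of convex domains of high eccentricity},
arXiv:1809.09212.

\bibitem[BF09]{BF} D.~Borisov and P.~Freitas, \emph{Asymptotics for the expected lifetime of Brownian
motion on thin domains in $\R^n$}, arXiv:0909.5516.

\bibitem[CC98]{CC} X.~Cabr\'e and S.~Chanillo, \emph{Stable solutions of semilinear elliptic problems
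in convex domains}, Selecta Math. (N.S.) 4 (1998), 1--10.

\bibitem[CR75]{CR} M.~G.~Crandall and P.~H.~Rabinowitz, \emph{Some continuation and variational
methods for positive solutions of nonlinear elliptic eigenvalue problems}, Arch. Rational Mech. Anal.
58 (1975), 207--218.

\bibitem[DG22]{DG} F.~De Regibus and M.~Grossi, \emph{On the number of critical points of stable
solutions in bounded strip-like domains}, J. Differential Equations (2022); arXiv:2101.12652.

\bibitem[DGM21]{DGM} F.~De Regibus, M.~Grossi and D.~Mukherjee, \emph{Uniqueness of the critical point
for semi-stable solutions in $\R^2$}, Calc. Var. Partial Differential Equations 60 (2021).

\bibitem[Dup11]{Du} L.~Dupaigne, \emph{Stable solutions of elliptic partial differential equations},
Chapman \& Hall/CRC, Boca Raton, 2011.

\bibitem[EGG25]{EGG} A.~Enciso, F.~Gladiali and M.~Grossi, \emph{Solutions to general elliptic
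equations on nearly geodesically convex domains with many critical points}, arXiv:2502.03355.

\bibitem[ELR26]{ELR} P.~Edwards, E.~Lundberg and K.~Ramachandran, \emph{Counterexamples to Magnanini's
conjecture concerning critical points of the torsion function}, arXiv:2608.17081.

\bibitem[GG22]{GG} F.~Gladiali and M.~Grossi, \emph{On the number of critical points of solutions of
semilinear equations in $\R^2$}, Amer. J. Math. 144 (2022), 1221--1240.

\bibitem[GNN79]{GNN} B.~Gidas, W.-M.~Ni and L.~Nirenberg, \emph{Symmetry and related properties via
the maximum principle}, Comm. Math. Phys. 68 (1979), 209--243.

\bibitem[ML71]{ML} L.~G.~Makar-Limanov, \emph{The solution of the Dirichlet problem for the equation
$\Delta u=-1$ in a convex region}, Mat. Zametki 9 (1971), 89--92.

\bibitem[Zha26]{Zh} Y.~R.-Y.~Zhang, \emph{Strictly stable solutions in uniformly convex planar domains
may have nonconvex superlevel sets}, arXiv:2607.06031.

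\end{thebibliography}
\end{document}
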